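\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\Xan}{X^{\mathrm{an}}}\newcommand{\Xlin}{X^{\mathrm{lin}}}
\newcommand{\f}{\varphi}\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\qd}{\underline d}
\DeclareMathOperator{\FS}{FS}\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Proj}{Proj}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
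\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Metrics on the space of test configurations, by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucksom and Jonsson proved that, for any polarized variety and any $p\in[1,\infty]$, the Hausdorff quotient of the space of $\R$-test configurations for the pseudo-metric $d_p$ is the space of Fubini--Study functions. We give a short proof that uses only linear algebra and textbook projective geometry, and that yields a sharp quantitative form of the result. A similar count compares $d_p$ with Monge--Amp\`ere integrals. Combined with known pluripotential theory, this also recovers their description of the $d_1$-completion.
\end{abstract}

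\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

K-stability of a polarized variety $(X,L)$ is tested on degenerations, and these are encoded by finitely generated filtrations of the section ring \cite{WN12,BHJ17}. Diagonalizing two filtrations in a common basis leads to pseudo-metrics $d_p$, $1\le p\le\infty$. The main theorem of Boucksom and Jonsson \cite[Theorem~A]{BoJ25} decides when two finitely generated filtrations are at distance zero. The purpose of this paper is to prove it by elementary means.

Throughout, $X$ is a reduced and irreducible projective variety of dimension $n\ge1$, and $L$ is an ample $\Q$-line bundle. The ground field $k$ is algebraically closed, of any characteristic, and $X$ need not be normal.

\subsection*{The Hausdorff quotient}
We regard a filtration as a \emph{norm} $\chi$ on the spaces $R_m=H^0(X,mL)$, written additively. For a subgroup $\La\subset\R$, let $\cT_\La$ be the set of $\La$-valued norms of finite type. A norm determines a function on the Berkovich space $\Xan$,
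\[
\FS(\chi)(v)=\sup_{m,\ s\in R_m\setminus\{0\}}\frac{\chi(s)-v(s)}m .
\]
For $\chi\in\cT_\La$ this function lies in the set $\cH_\La$ of $\La$-Fubini--Study functions. All definitions are recalled in \S\ref{sec:back}.

\begin{thmA}[Boucksom--Jonsson]
Let $\La\subset\R$ be a subgroup and $p\in[1,\infty]$. The map $\FS\colon\cT_\La\to\cH_\La$ is onto, and $\chi,\chi'\in\cT_\La$ have the same image iff $d_p(\chi,\chi')=0$. Hence $\cH_\La$ is the Hausdorff quotient of $(\cT_\La,d_p)$. Moreover,
\[
d_\infty(\chi,\chi')=\sup_{\Xan}|\FS(\chi)-\FS(\chi')|.
\]
\end{thmA}

The proof in \cite{BoJ25} has two parts. For $p=\infty$ it studies homogenization through affinoid algebras, using the Berkovich maximum principle and results of Ducros and Temkin. For $p<\infty$ it expresses $d_1$ through the Monge--Amp\`ere energy, using Okounkov bodies and Riemann--Roch on test configurations, and then separates points by the pluripotential theory of \cite{BoJ22}. The recent affine analogue \cite[Theorem~C]{JW26} also proceeds through volumes and approximation by norms of finite type.

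None of these tools is needed. Put $\f=\FS(\chi)$. By definition, $\chi(s)\le v(s)+m\f(v)$ for $s\in R_m$ and all $v$, and we make two observations about this inequality.
\begin{itemize}
\item If $\chi\in\cT_\Z$, then finitely many valuations $v$ of linear growth make it an equality up to a bounded error. Real weights are handled by perturbing the weights of the generators. Thus $d_\infty$ is computed on the set $\Xlin$ of valuations of linear growth.
\item If a second norm $\chi'$ violates the inequality for one $v\in\Xlin$ and one section $s$, then it violates it on the whole subspace $s^rR_l$ when $l/r$ is small. These subspaces account for a positive proportion of all sections, so $d_1(\chi,\chi')>0$.
\end{itemize}
The second step applies to arbitrary norms. If $\chi,\chi'$ take values in $[am,bm]$ on $R_m\setminus\{0\}$, and $T(v)$ is the maximal vanishing order of $L$ along $v$, it gives
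\[
|\FS(\chi)(v)-\FS(\chi')(v)|^{n+1}\le(n+1)\,(b-a+T(v))^n\,d_1(\chi,\chi').
\]
Both the exponent and the constant are optimal.

Each observation has antecedents. The first is Rees's valuative description of integral closure. It was developed for test configurations in \cite{BHJ17} and \cite[Appendix~A]{BoJ25}, and the latter already notes that it simplifies the study of homogenization for rational norms. The idea behind the second, multiplying by powers of one element to force a gap in dimension, was used by Li and Xu \cite{LX20} for valuations on a local ring. The closest result is the Rees theorem of Blum, Liu and Qi \cite[Theorem~1.4]{BLQ24} for nested filtrations of a local ring, one direction of which rests on the same idea. For two norms defined by valuations, Han and Li \cite[\S2.4]{HL20} gave a direct argument. What we add is that the count works for two arbitrary norms on a section ring, and that the two observations together suffice for Theorem~A.

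\subsection*{The completion}
By Theorem~A, each $d_p$ descends to a metric on $\cH_\R$. A refinement of the count shows that, for $p<\infty$, the quantity $d_p(\f,\f')^p$ is comparable to
\[
U_p(\f,\f'):=\int(\f'-\f)_+^p\,\MA(\f)+\int(\f-\f')_+^p\,\MA(\f'),
\]
see Theorem~\ref{thm:comp}. This is modeled on an estimate of Darvas \cite{Dar15} for K\"ahler potentials. For $p=1$ a version appears in \cite[\S5.3]{BoJ25}, where it is deduced from the energy formula for $d_1$.

As an application we recover \cite[Theorem~B]{BoJ25}. Let $\cE^1$ and $\cM^1$ be the spaces of functions and measures of finite energy constructed in \cite{BoJ22}, and let $\cN_\R$ be the set of all norms. Write $\qd_1$ for the quotient of $d_1$ by translations.

\begin{thmB}[Boucksom--Jonsson]\leavevmode
\begin{itemize}
\item[(i)] The metric $d_1$ on $\cH_\R$ has exactly one extension to a metric on $\cE^1$ that induces the strong topology.
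\item[(ii)] Exactly one metric $d_1$ on $\cM^1$ induces the strong topology and pulls back to $\qd_1$ under $\MA\colon\cE^1/\R\hookrightarrow\cM^1$.
\item[(iii)] The space $(\cM^1,d_1)$ is complete. Completeness of $(\cE^1,d_1)$ is equivalent to the envelope property for $(X,L)$.
\item[(iv)] The map $\MA\circ\FS$ on $\cT_\R$ has a unique distance-preserving extension $(\cN_\R/\R,\qd_1)\to(\cM^1,d_1)$.
\end{itemize}
\end{thmB}

This statement concerns the objects of \cite{BoJ22}. Like the original proof, ours uses the estimates and completeness theorems established there, which are listed in \S\ref{sec:input}. Only the comparison with $d_1$ is done differently. The proof of Theorem~A does not depend on any of this.

\subsection*{Organization}
Section~\ref{sec:back} contains the definitions and three simple lemmas. Theorem~A is proved in \S\ref{sec:A}. The comparison with Monge--Amp\`ere integrals is in \S\ref{sec:comp}, and Theorem~B is deduced in \S\ref{sec:B}. No result of \cite{BoJ25} is used.

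\subsection*{Notation and conventions}
\begin{itemize}
\item We set $N_m=\dim R_m$, so that $N_m\sim(L^n)m^n/n!$.
\item We write $x_\pm=\max\{\pm x,0\}$. The symbols $\lesssim$ and $\approx$ hide positive constants depending only on $n$.
\item The Hausdorff quotient of a pseudo-metric space is obtained by identifying points at distance zero. A quasi-metric is defined like a metric, except that the triangle inequality holds only up to a constant factor.
\end{itemize}

\section{Background}\label{sec:back}

\subsection{Norms and relative spectra}
Let $V$ be a $k$-vector space of dimension $N<\infty$. A \emph{norm} on $V$ is a $k^\times$-invariant function $\chi\colon V\to\R\cup\{+\infty\}$, infinite exactly at $0$, such that $\chi(u+u')\ge\min\{\chi(u),\chi(u')\}$. It is determined by the subspaces $F^\la V=\{\chi\ge\la\}$, and takes finitely many values. A basis $(e_j)$ is \emph{orthogonal} if $\chi(\sum c_je_j)=\min_{c_j\ne0}\chi(e_j)$ for all $c_j\in k$.

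Two flags have a common adapted basis, so two norms $\chi,\chi'$ have a common orthogonal basis $(e_j)$. The $N$ numbers $\chi'(e_j)-\chi(e_j)$ form the \emph{relative spectrum} of $\chi'$ with respect to $\chi$.

\begin{lem}\label{lem:minmax}
For $t\in\R$, the number of $j$ with $\chi'(e_j)-\chi(e_j)\ge t$ is the largest dimension of a subspace on which $\chi'\ge\chi+t$.
\end{lem}

\begin{proof}
These $e_j$ span such a subspace. Every nonzero vector in the span of the other $e_j$ satisfies $\chi'<\chi+t$, so any such subspace meets that span trivially.
\end{proof}

Thus the relative spectrum does not depend on the basis, and its largest absolute value is $\max_{V\setminus\{0\}}|\chi'-\chi|$.

\subsection{Norms on the section ring}
When $dL$ is a line bundle, set $R^{(d)}=\bigoplus_{d\mid m}R_m$. This is a domain. A norm $\chi$ on $R^{(d)}$ is a family of norms on its pieces of positive degree, such that $\chi(ss')\ge\chi(s)+\chi(s')$ and $|\chi|=O(m)$ on $R_m\setminus\{0\}$. Two norms are identified if they agree for all sufficiently divisible $m$, and $\cN_\R$ denotes the resulting set. A real number $c$ acts by translation, adding $cm$ on $R_m$.

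Given $\chi,\chi'\in\cN_\R$, let $\la_1,\dots,\la_{N_m}$ be the relative spectrum of $\chi'$ with respect to $\chi$ on $R_m$. Set
\[
\sigma_m=\frac1{N_m}\sum_j\delta_{\la_j/m},\qquad
d_p(\chi,\chi')=\limsup_m\|\la\|_{L^p(\sigma_m)},
\]
where $\la$ is the coordinate on $\R$ and the integers $m$ are ordered by divisibility. The triangle inequality for $d_p$, which is presupposed in the statement of Theorem~A, comes from \cite[Theorem~3.1]{BE21}. Clearly $d_1\le d_p\le d_\infty$.

A norm is \emph{of finite type} if $\gr_\chi R^{(d)}=\bigoplus_{m,\la}F^\la R_m/F^{>\la}R_m$ is a finitely generated algebra for some $d$. It lies in $\cT_\La$ if, in addition, $\chi(R_m\setminus\{0\})\subset\La$ for $m$ sufficiently divisible.

Let $(s_i)$ be a finite family of nonzero homogeneous generators of $R^{(d)}$ of positive degree, with weights $\la_i\in\R$. Give the monomial $\prod s_i^{\alpha_i}$ the weight $\sum\alpha_i\la_i$. The norm \emph{generated} by these data is defined by letting $F^\la R_m$ be the span of the monomials in $R_m$ of weight at least $\la$. It is the smallest norm with $\chi(s_i)\ge\la_i$, and its values are weights of monomials. It is of finite type, because the classes of the $s_i$ in $F^{\la_i}/F^{>\la_i}$ generate $\gr_\chi R^{(d)}$.

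\begin{lem}\label{lem:gen}
Let $\chi\in\cT_\R$. For $d$ sufficiently divisible, $\chi$ is generated on $R^{(d)}$ by any orthogonal basis $(s_i)$ of $R_d$, with weights $\chi(s_i)$.
\end{lem}

\begin{proof}
A sufficiently divisible Veronese subalgebra of a finitely generated graded algebra is generated in degree one. So the classes of the $s_i$ generate $\gr_\chi R^{(d)}$. Any nonzero $s\in R_{dm}$ is then, modulo $F^{>\chi(s)}$, a combination of monomials of weight $\chi(s)$. Repeat with the remainder. The process stops since $\chi$ takes finitely many values on $R_{dm}$.
\end{proof}

\subsection{Valuations and the Fubini--Study operator}
A point $v\in\Xan$ is a real valuation, trivial on $k$, on the function field of a subvariety of $X$. Trivializing $mL$ at the center of $v$ defines $v(s)\in[0,+\infty]$ for $s\in R_m$. Set $T(v)=\sup m^{-1}v(s)$, over all $m>0$ and all nonzero $s\in R_m$. The set of valuations of \emph{linear growth} is $\Xlin=\{T<\infty\}$.

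The set $\cH_\La$ consists of the functions on $\Xan$ of the form
\begin{equation}\label{eq:FS}
\f(v)=d^{-1}\max_i\{\la_i-v(s_i)\},
\end{equation}
where $(s_i)$ is a finite family in $R_d\setminus\{0\}$ with no common zero and $\la_i\in\La$.

For $\chi\in\cN_\R$, define $\FS(\chi)$ by the formula in the introduction. Replacing $s$ by a power does not decrease the quotient in that formula, so the supremum may be computed on any $R^{(d)}$ where $\chi$ is defined. It follows that
\begin{equation}\label{eq:lip}
\sup_{\Xan}|\FS(\chi)-\FS(\chi')|\le d_\infty(\chi,\chi').
\end{equation}
If $am\le\chi\le bm$ on $R_m\setminus\{0\}$, then $a\le\FS(\chi)\le b$, since $v(s)\ge0$ with equality for some $s$.

For any function $\f\colon\Xan\to\R$, write
\[
v_\f(s):=v(s)+m\f(v),\qquad s\in R_m.
\]
Then $v_\f$ is additive on products and satisfies the ultrametric inequality on each $R_m$. By definition, $\FS(\chi)$ is the smallest function $\f$ such that
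\begin{equation}\label{eq:basic}
\chi\le v_\f\quad\text{for all }v\in\Xan.
\end{equation}

\begin{lem}\label{lem:onto}
If $\chi$ is generated by sections $s_i\in R_d$ with weights $\la_i$, then $\FS(\chi)$ is given by \eqref{eq:FS}. Moreover, $\FS(\cT_\La)=\cH_\La$.
\end{lem}

\begin{proof}
Let $\f$ be given by \eqref{eq:FS}. From $\chi(s_i)\ge\la_i$ we get $\FS(\chi)\ge\f$. From $v_\f(s_i)\ge\la_i$ we get $v_\f\ge\chi$ for all $v$, and so $\FS(\chi)\le\f$. With Lemma~\ref{lem:gen}, this shows $\FS(\cT_\La)\subset\cH_\La$.

Conversely, let $\f\in\cH_\La$ be as in \eqref{eq:FS}. Replacing $(d,s_i,\la_i)$ by $(rd,s_i^r,r\la_i)$, we may assume that $R_d$ generates $R^{(d)}$. The $s_i$ have no common zero, so $d\f\ge\min_i\la_i$. Hence $\f$ is unchanged if we add to the family a basis of $R_d$, each member having weight $\min_i\la_i$. The enlarged family generates a norm in $\cT_\La$ with image $\f$.
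\end{proof}

Replacing $L$ by $dL$ multiplies $d_p$, $\FS$ and $T$ by $d$. When dealing with finitely many norms, we therefore assume from now on that $L$ is very ample, that $R_1$ generates $R=R^{(1)}$, that the norms are defined on $R$, and that those of finite type are generated by elements of $R_1$.

\section{The Hausdorff quotient}\label{sec:A}

In this section we prove Theorem~A. We first show that $d_\infty$ is computed on $\Xlin$, and then that $d_1$ controls the values of $\FS$ on $\Xlin$.

\subsection{The uniform distance}

\begin{prop}\label{prop:rees}
Let $\chi$ be generated by $s_0,\dots,s_N\in R_1$ with weights $\la_i\in\Z$, and set $\f=\FS(\chi)$. There exist a nonempty finite set $\Sigma\subset\Xlin$ and a constant $C$ such that, on every $R_m$,
\[
\min_{v\in\Sigma}v_\f\le\chi+C.
\]
\end{prop}

\begin{cor}\label{cor:inf}
For $\chi,\chi'\in\cT_\R$, with $\f=\FS(\chi)$ and $\f'=\FS(\chi')$, we have
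\[
d_\infty(\chi,\chi')=\sup_{\Xlin}|\f-\f'|=\sup_{\Xan}|\f-\f'|.
\]
\end{cor}

\begin{proof}[Proof of Proposition~\ref{prop:rees}]
Let $A\subset R[z^{\pm1}]$ be the graded $k[z]$-algebra generated by the $z^{-\la_i}s_i$, with $z$ in degree $0$. It is a domain, and $A[z^{-1}]=R[z^{\pm1}]$. For $s\in R_m$ and $\la\in\Z$, we have $z^{-\la}s\in A$ iff $\chi(s)\ge\la$.

Let $\cX$ be the normalization of $\Proj A$, and $\cL$ the pullback of $\cO(1)$. The morphism $z\colon\cX\to\mathbb A^1$ is projective and surjective. Each $s\in R_m$ defines a rational section of $m\cL$ that is regular away from the fiber $\cX_0$. For an irreducible component $E$ of $\cX_0$, set $b_E=\ord_E(z)$, and let $v_E$ be the restriction of $b_E^{-1}\ord_E$ to $k(X)\subset k(X)(z)=k(\cX)$. Take for $\Sigma$ the set of the $v_E$.

Since $s/s_0^m\in k(X)$, we have $b_E^{-1}\ord_E(s)=v_E(s)+mc$, with $c$ independent of $s$ and $m$. The sections $z^{-\la_i}s_i$ generate $\cL$, so $0=\min_i\{v_E(s_i)+c-\la_i\}=c-\f(v_E)$. Thus
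\begin{equation}\label{eq:ord}
b_E^{-1}\ord_E(z^{-\la}s)=(v_E)_\f(s)-\la.
\end{equation}

To see that $v_E\in\Xlin$, realize $\cX$ as an open subset of a normal closed subvariety of some projective space. On that variety, choose an effective Weil divisor $D$ with $\operatorname{div}(s_i/s_0)+D\ge0$ for all $i$. For nonzero $s\in R_m$, the function $s/s_0^m$ is a polynomial of degree at most $m$ in the $s_i/s_0$. So $\operatorname{div}(s/s_0^m)+mD$ is effective, of degree $m\deg D$. Hence $\ord_E(s/s_0^m)\le m\deg D$, which gives $T(v_E)\le v_E(s_0)+\deg D$.

Normalization is a finite morphism, so $B=\bigoplus_{m\ge0}H^0(\cX,m\cL)$ is a finite $A$-module by Serre's theorem. As $A$ is Noetherian, the submodule $B\cap A[z^{-1}]$ is also finite. Therefore $z^q(B\cap A[z^{-1}])\subset A$ for some $q\in\N$.

Now take a nonzero $s\in R_m$, and set $\la=\lfloor\min_\Sigma v_\f(s)\rfloor$. By \eqref{eq:ord}, the section $z^{-\la}s$ has no poles on the normal variety $\cX$, so it lies in $B$. Then $z^{q-\la}s\in A$, that is, $\chi(s)\ge\la-q$. We may take $C=q+1$.
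\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inf}]
The proposition remains true for rational weights. Indeed, if $q$ is a common denominator, apply it to $q\chi$ and divide $\Sigma$ and $C$ by $q$, using $\FS(q\chi)(qv)=q\FS(\chi)(v)$.

Set $\delta=\sup_{\Xlin}|\f-\f'|$, and let $\e>0$. Lower the weights of the generators of $\chi$ by at most $\e$ so that they become rational. This gives a norm $\tilde\chi\le\chi$, and $\tilde\f=\FS(\tilde\chi)\ge\f-\e$ by Lemma~\ref{lem:onto}. Let $\Sigma$ and $C$ be attached to $\tilde\chi$. By \eqref{eq:basic}, on $R_m$ we have
\[
\chi'\le\min_\Sigma v_{\f'}\le\min_\Sigma v_{\tilde\f}+m(\delta+\e)\le\chi+C+m(\delta+\e).
\]
Exchanging $\chi$ and $\chi'$ and letting $\e\to0$ gives $d_\infty(\chi,\chi')\le\delta$. We conclude by \eqref{eq:lip}.
\end{proof}

\subsection{A pointwise estimate}

\begin{thm}\label{thm:point}
Suppose that $\chi,\chi'\in\cN_\R$ take values in $[am,bm]$ on $R_m\setminus\{0\}$. Set $\f=\FS(\chi)$ and $\f'=\FS(\chi')$. For every $v\in\Xlin$,
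\[
|\f'(v)-\f(v)|^{n+1}\le(n+1)M^n\,d_1(\chi,\chi'),\qquad M:=b-a+T(v).
\]
\end{thm}

\begin{proof}
We may assume $\f'(v)>\f(v)$. Take $0<\delta<\f'(v)-\f(v)$, so that $\delta<M$ and $\f(v)+\delta\le b$. By the definition of $\f'$, there exist $d$ and a nonzero $s\in R_d$ with
\[
\chi'(s)-v(s)\ge d(\f(v)+\delta).
\]
Fix a rational $\e\in(0,1)$. For $m$ sufficiently divisible, $l=\e m$ and $r=(m-l)/d$ are integers. For nonzero $u\in R_l$, superadditivity of $\chi'$ and inequality \eqref{eq:basic} for $\chi$ give
\begin{align*}
\chi'(s^ru)-\chi(s^ru)
&\ge r\bigl(\chi'(s)-v(s)\bigr)+\bigl(\chi'(u)-v(u)\bigr)-m\f(v)\\
&\ge(m-l)(\f(v)+\delta)+l(a-T(v))-m\f(v)\\
&\ge m(\delta-\e M).
\end{align*}
The subspace $s^rR_l\subset R_m$ has dimension $N_l$, so Lemma~\ref{lem:minmax} yields
\[
\sigma_m\{\la\ge\delta-\e M\}\ge N_l/N_m\longrightarrow\e^n.
\]
Along the cofinal sequence $m=j!$, we thus have $\liminf\sigma_m\{\la\ge t\}\ge((\delta-t)/M)^n$ for $0<t<\delta$. By Fatou's lemma,
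\[
d_1(\chi,\chi')\ge\int_0^\delta\Bigl(\frac{\delta-t}M\Bigr)^n\,dt=\frac{\delta^{n+1}}{(n+1)M^n}.
\]
Now let $\delta$ increase to $\f'(v)-\f(v)$.
\end{proof}

\begin{exam}
On $(\mathbb P^n,\cO(1))$, let $\chi'=\ord_H$ for a hyperplane $H$, and let $\chi=\min\{\ord_H,(1-\delta)m\}$ on $R_m$, where $0\le\delta\le1$. Take $a=0$, $b=1$ and $v$ trivial. Then $M=1$, $\f'(v)-\f(v)=\delta$, and
\[
d_1(\chi,\chi')=\int_{1-\delta}^1(1-t)^n\,dt=\frac{\delta^{n+1}}{n+1}.
\]
So equality holds in Theorem~\ref{thm:point} for every $\delta$.
\end{exam}

\begin{proof}[Proof of Theorem~A]
Surjectivity is Lemma~\ref{lem:onto}, and the formula for $d_\infty$ is Corollary~\ref{cor:inf}. If $\FS(\chi)=\FS(\chi')$, then $d_p(\chi,\chi')\le d_\infty(\chi,\chi')=0$. Conversely, if $d_p(\chi,\chi')=0$, then $d_1(\chi,\chi')=0$. The functions $\FS(\chi)$ and $\FS(\chi')$ then agree on $\Xlin$ by Theorem~\ref{thm:point}, and hence on $\Xan$ by Corollary~\ref{cor:inf}.
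\end{proof}

\section{Comparison with Monge--Amp\`ere integrals}\label{sec:comp}

In this section we run the count with several valuations at once. Any $\f\in\cH_\Q=\cH_\Z$ arises as in Proposition~\ref{prop:rees}, after passing to a multiple of $L$. In the notation of that proof, its Monge--Amp\`ere measure is the probability measure
\begin{equation}\label{eq:MA}
\MA(\f)=(L^n)^{-1}\sum_Eb_E\,(\cL^n\cdot E)\,\delta_{v_E},
\end{equation}
see \cite[Proposition~7.19]{BoJ22}. That reference uses the integral closure of $\Proj A$ in its generic fiber, which agrees with $\cX$ at the generic points of the central fiber. The operator $\MA$ extends to $\cH_\R$, and it takes uniformly convergent sequences to weakly convergent ones \cite{BoJ22}.

\begin{thm}\label{thm:comp}
For $\f,\f'\in\cH_\R$ and $1\le p<\infty$,
\[
d_p(\f,\f')^p\le U_p(\f,\f')\le3^p(2^n+1)\,d_p(\f,\f')^p.
\]
\end{thm}

In the next two lemmas, $\chi,\f,\Sigma,C$ and $(\cX,\cL)$ are as in the proof of Proposition~\ref{prop:rees}. We set $\mu=\MA(\f)$, and $o(1)$ refers to $m\to\infty$.

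\begin{lem}\label{lem:mass}
For any nonempty $J\subset\Sigma$ there are subspaces $W_m\subset R_m$, with $\dim W_m\ge(\mu(J)-o(1))N_m$, on which $\min_Jv_\f\le\chi+C$.
\end{lem}

\begin{proof}
We may assume $J\ne\Sigma$. Choose a basis $(e_j)$ of $R_m$ that is orthogonal for the two norms $\alpha=\min_Jv_\f$ and $\beta=\min_{\Sigma\setminus J}v_\f$. Let $W_m$ be spanned by the $e_j$ with $\alpha(e_j)\le\beta(e_j)$. On $W_m$ we have $\alpha=\min\{\alpha,\beta\}\le\chi+C$.

By \eqref{eq:ord}, each of the other $e_j$ gives a regular section $z^{-\lfloor\beta(e_j)\rfloor}e_j$ of $m\cL$. Let $Z\subset\cX_0$ be the subscheme defined by the Weil divisor $\sum_{v_E\notin J}b_EE$. We claim that these sections are linearly independent on $Z$.

The group $\Gm$ acts on $(\cX,\cL)$ by scaling $z$, and it preserves each $E$. So the kernel of restriction to $Z$ is graded by the powers of $z$. It is thus enough to consider $z^{-\la}u$, where $u$ is a nontrivial combination of vectors $e_j$ with $\lfloor\beta(e_j)\rfloor=\la$. By orthogonality, $\beta(u)<\la+1$. By \eqref{eq:ord}, this says that $z^{-\la}u$ does not vanish on $Z$, proving the claim.

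Hence $\operatorname{codim}W_m\le h^0(Z,m\cL)$. Since $\cL|_Z$ is ample, \eqref{eq:MA} gives $h^0(Z,m\cL)=(1-\mu(J)+o(1))N_m$.
\end{proof}

\begin{lem}\label{lem:dist}
Let $\chi'$ be generated by sections $s_i'\in R_1$ with weights $\la_i'\in\Z$. Set $\f'=\FS(\chi')$ and $f=\f'-\f$. For each $t>0$,
\begin{itemize}
\item[(i)] $\sigma_m\{\la>t\}\le\mu\{f\ge t\}+o(1)$;
\item[(ii)] $\mu\{f>3t\}\le\sigma_m\{\la<-t\}+2^n\sigma_{2m}\{\la\ge t\}+o(1)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply Lemma~\ref{lem:mass} to $J=\Sigma\cap\{f<t\}$, which we may assume nonempty. For $m$ large, on $W_m$ we have
\[
\chi'\le\min_Jv_{\f'}\le\chi+C+m\max_Jf\le\chi+mt.
\]
Lemma~\ref{lem:minmax}, with the norms exchanged, gives $\sigma_m\{\la\le t\}\ge\mu(J)-o(1)$.

For (ii), take instead $J=\Sigma\cap\{f>3t\}$, again assumed nonempty. We need a single multiplier that works for all $v\in J$, and we find it in $R_1[z^{\pm1}]$.

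Extend each norm $\gamma$ on $R_m$ to $R_m[z^{\pm1}]$ by $\gamma(\sum u_az^a)=\min_a\{\gamma(u_a)+a\}$. An inequality between norms on a subspace $W$ persists on $W[z^{\pm1}]$. The extension of $\chi'$ is superadditive, and that of $v_\f$, for $v\in\Sigma$, is additive on products by Gauss's lemma. If $(e_j)$ is $\gamma$-orthogonal, then
\[
\gamma\Bigl(\sum g_je_j\Bigr)=\min_j\{\ord_zg_j+\gamma(e_j)\},\qquad g_j\in k[z^{\pm1}].
\]
So the proof of Lemma~\ref{lem:minmax} applies to $k[z^{\pm1}]$-submodules, with rank in place of dimension.

Let $\theta=\sum_ic_iz^{-\la_i'}s_i'$ with $c_i\in k$. Then $\chi'(\theta)\ge0$, and for $v\in J$,
\[
v_\f(\theta)\ge\min_i\{v_\f(s_i')-\la_i'\}=-f(v).
\]
The vectors $(c_i)$ for which the inequality is strict form a proper linear subspace. As $k$ is infinite, we can arrange that $v_\f(\theta)=-f(v)$ for all $v\in J$.

Let $W_m$ be given by Lemma~\ref{lem:mass}. By Lemma~\ref{lem:minmax}, it contains a subspace $W$, of codimension at most $N_m\sigma_m\{\la<-t\}$, on which $\chi'\ge\chi-mt$. For $u\in W[z^{\pm1}]$ and $m$ large,
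\begin{align*}
\chi'(\theta^mu)&\ge\chi'(u)\ge\chi(u)-mt,\\
\chi(\theta^mu)&\le\min_{v\in J}\{v_\f(u)-mf(v)\}\le\chi(u)+C-m\min_Jf\le\chi(u)-3mt.
\end{align*}
Thus $\chi'\ge\chi+2mt$ on the submodule $\theta^mW[z^{\pm1}]\subset R_{2m}[z^{\pm1}]$, whose rank is $\dim W$. Therefore
\[
N_{2m}\,\sigma_{2m}\{\la\ge t\}\ge\dim W\ge\bigl(\mu(J)-\sigma_m\{\la<-t\}-o(1)\bigr)N_m.
\]
Since $N_{2m}/N_m\to2^n$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
All terms are continuous under uniform convergence, so we may assume $\f,\f'\in\cH_\Q$ and use Lemma~\ref{lem:dist}. Integrate its two inequalities against $pt^{p-1}dt$. The function $f$ is bounded and the supports of the $\sigma_m$ are uniformly bounded, so dominated convergence gives
\begin{gather*}
\int\la_+^p\,d\sigma_m\le\int f_+^p\,d\mu+o(1),\\
3^{-p}\int f_+^p\,d\mu\le\int\la_-^p\,d\sigma_m+2^n\int\la_+^p\,d\sigma_{2m}+o(1).
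\end{gather*}
Exchanging $\f$ and $\f'$ changes $\la$ to $-\la$. Add each inequality to its exchanged version, and take the limsup.
\end{proof}

\section{The completion}\label{sec:B}

In this section we deduce Theorem~B from the case $p=1$ of Theorem~\ref{thm:comp}.

\subsection{Input from pluripotential theory}\label{sec:input}
We refer to \cite{BoJ22} for the definitions of $\cE^1$ and $\cM^1$, their strong topologies, and the envelope property. For $\f,\psi\in\cE^1$, set
\[
I(\f,\psi)=\int(\f-\psi)\,(\MA(\psi)-\MA(\f)),\qquad
\bar I(\f,\psi)=I(\f,\psi)+|\sup\f-\sup\psi|.
\]
We use the following results of that paper.
\begin{itemize}
\item[(P1)] The functional $\bar I$ is a quasi-metric inducing the strong topology of $\cE^1$, in which $\cH_\R$ is dense. It is complete iff the envelope property holds (\S12.1 and Theorem~12.8).
\item[(P2)] The map $\MA\colon\cE^1/\R\to\cM^1$ is a topological embedding with dense image (Proposition~12.7). The strong topology of $\cM^1$ is induced by a complete quasi-metric $I^\vee$ with $I^\vee(\MA(\f),\MA(\psi))\approx I(\f,\psi)$ (Theorems~10.12 and~10.14). In particular, $I$ is a quasi-metric on $\cE^1/\R$.
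\item[(P3)] We have $I(\f,\max\{\f,\psi\})\le I(\f,\psi)$ (Proposition~7.45). Further, with $\kappa=2^{-n}$ (Lemma~7.30),
\[
\Bigl|\int(\psi-\f)\,(\MA(\f)-\MA(0))\Bigr|\lesssim I(\f,\psi)^\kappa\max\{I(\f,0),I(\psi,0)\}^{1-\kappa}.
\]
\end{itemize}

\subsection{Cauchy sequences}

\begin{lem}\label{lem:cauchy}
A sequence $(\f_j)$ in $\cH_\R$ is Cauchy for $d_1$ iff it is Cauchy for $\bar I$. It is Cauchy for $\qd_1$ iff it is Cauchy for $I$.
\end{lem}

\begin{proof}
We have $I\le U_1\approx d_1$, and so $I\lesssim\qd_1$ by translation invariance of $I$. Each of the four conditions therefore implies that $(\f_j)$ is $I$-Cauchy, and we assume this. Then $I(\f_j,0)$ is bounded. With $\tau=\max\{\f_i,\f_j\}$,
\[
U_1(\f_i,\f_j)=\int(\tau-\f_i)\,\MA(\f_i)+\int(\tau-\f_j)\,\MA(\f_j).
\]
By (P3), $I(\f_i,\tau)$ and $I(\f_j,\tau)$ tend to $0$ as $i,j\to\infty$, so $I(\tau,0)$ stays bounded. By (P3) again, replacing both measures by $\MA(0)$ changes the sum by $o(1)$. Now $\MA(0)$ is the Dirac mass at the trivial valuation, where every function \eqref{eq:FS} attains its supremum. Hence
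\[
U_1(\f_i,\f_j)=|\sup\f_i-\sup\f_j|+o(1).
\]
So the Cauchy conditions for $d_1$ and for $\bar I$ both amount to the convergence of $\sup\f_j$. Applying this to $\f_j-\sup\f_j$ shows that $(\f_j)$ is $\qd_1$-Cauchy.
\end{proof}

\begin{lem}\label{lem:ext}
Let $D$ be a dense subset of a quasi-metric space $(Y,q)$, and let $d$ be a pseudo-metric on $D$ with the same Cauchy sequences as $q$. Then $d$ extends uniquely to a metric on $Y$ inducing the topology of $q$. This metric is complete iff $q$ is.
\end{lem}

\begin{proof}
The uniform structure of $q$ is separated and has a countable basis. It is thus metrizable, and we may assume that $q$ is a metric. Two Cauchy sequences are equivalent iff the sequence that alternates between them is Cauchy. So the completions of $(D,d)$ and $(D,q)$ have the same underlying set $\widehat D\supset Y$.

Given a sequence $(x_j)$ in $\widehat D$, choose $y_j\in D$ within $1/j$ of $x_j$ for both metrics. This shows that the two metrics on $\widehat D$ have the same Cauchy sequences. Alternating with a constant sequence shows that they have the same convergent sequences and limits. Uniqueness follows from density.
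\end{proof}

\subsection{Density of test configurations}
The last ingredient is a form of Fujita approximation, and the argument follows \cite{BC11} and \cite{BoJ25}. We use \cite[Proposition~2.1]{LM09}, which reads as follows. Let $\Gamma\subset\N^r\times\N$ be a submonoid that generates $\Z^{r+1}$ as a group, and whose slices satisfy $\Gamma_m\subset[0,Cm]^r$ for some $C$. Then $m^{-r}\#\Gamma_m$ converges to the volume of the closed convex hull $\Delta(\Gamma)$ of $\bigcup_{m>0}m^{-1}\Gamma_m$.

\begin{lem}\label{lem:dense}
The set $\cT_\Z$ is dense in $(\cN_\R,d_1)$.
\end{lem}

\begin{proof}
Let $\chi\in\cN_\R$. The norm $\lfloor\chi\rfloor$ is at distance zero from $\chi$, and translation by an integer is an isometry preserving $\cT_\Z$. We may thus assume that $\chi$ is integer valued and that $\chi\ge m$ on $R_m$.

Choose a smooth point $x\in X$ and $s_0,\dots,s_n\in R_1$ such that $s_0(x)\ne0$ and $s_1/s_0,\dots,s_n/s_0$ are local coordinates centered at $x$. For nonzero $s\in R_m$, let $\nu(s)\in\N^n$ be the least exponent, for the graded lexicographic order, in the Taylor series of $s/s_0^m$. Then $\nu$ is additive on products and $|\nu(s)|=\ord_x(s)\le m(L^n)$. By Gaussian elimination, $\nu$ takes exactly $\dim W$ values on the nonzero vectors of any subspace $W\subset R_m$.

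The monoid
\[
\Gamma(\chi)=\{0\}\cup\{(\nu(s),\la,m)\in\N^{n+2}\mid m\ge1,\ s\in R_m\setminus\{0\},\ \la\le\chi(s)\}
\]
contains $(0,1,1)$ and the points $(\nu(s_i),0,1)$, so it satisfies the hypotheses above with $r=n+1$. For any orthogonal basis $(e_j)$ of $R_m$,
\[
\#\Gamma(\chi)_m=\sum_{\la\in\N}\dim F^\la R_m=\sum_j(\chi(e_j)+1).
\]

Given $\e>0$, pick finitely many nonzero $(\nu(s),\la,m)\in\Gamma(\chi)$ such that the convex hull of the points $m^{-1}(\nu(s),\la)$ has volume at least $\vol\Delta(\Gamma(\chi))-\e$. Let $\chi'\in\cT_\Z$ be generated by these sections $s$ and a basis of $R_1$, with weights given by $\chi$. Then $m\le\chi'\le\chi$ on $R_m$, and $\Gamma(\chi')$ contains the chosen points. Hence
\[
d_1(\chi,\chi')=\lim_m\frac{\#\Gamma(\chi)_m-\#\Gamma(\chi')_m}{mN_m}\le\frac{n!\,\e}{(L^n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Lemma~\ref{lem:cauchy}, we can apply Lemma~\ref{lem:ext} to $(\cH_\R,d_1)$ inside $(\cE^1,\bar I)$, and to $(\cH_\R/\R,\qd_1)$ inside $(\cM^1,I^\vee)$. This gives metrics $d_1$ on $\cE^1$ and $\cM^1$ inducing the strong topologies, together with both uniqueness statements. It also gives (iii), by (P1) and (P2).

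The functions $d_1(\MA(\f),\MA(\psi))$ and $\qd_1(\f,\psi)$ are continuous on $\cE^1\times\cE^1$ and agree on $\cH_\R\times\cH_\R$. They therefore coincide, which completes (ii).

Finally, $\MA\circ\FS\colon(\cT_\R/\R,\qd_1)\to(\cM^1,d_1)$ preserves distances by construction. Its target is complete, and its source is dense in $\cN_\R/\R$ by Lemma~\ref{lem:dense}. This proves (iv).
\end{proof}

\end{document}
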